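# Close Hereditary $C^*$-Subalgebras and the Hahn–Banach Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of L. G. Brown's theorem that two $\sigma$-unital hereditary $C^*$-subalgebras are isomorphic when their open projections satisfy $\|p-q\|<1$. The hypothesis is used in a single inequality, $\|\psi\|\le\|p-q\|\,\|\psi\|$, for a linear functional $\psi$. The isomorphism is then given by a formula and checked with the $C^*$-identity. We also recover by this method two stronger forms of the theorem: only one of the subalgebras need be assumed $\sigma$-unital, and there is a version for quasi-multipliers of imprimitivity bimodules.

## §1. Introduction

M. Takesaki asked whether two hereditary $C^*$-subalgebras $A$ and $B$ of a $C^*$-algebra $C$ must be isomorphic if their open projections are at distance less than 1. Brown [1, Corollary 3.2] proved that they are when $A$ and $B$ are $\sigma$-unital. He used N. T. Shen's work (see [4]) to pass to an invertible quasi-multiplier of an imprimitivity bimodule, produced a unitary multiplier by polar decomposition, and applied a lemma of Brown, Green and Rieffel [2]. He also remarked, without details, that a result of Cuntz [5, 1.4] could be used in place of the bimodules.

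The essential point on either route is to find one element $x$ such that $xx^*$ generates $A$ and $x^*x$ generates $B$ as hereditary subalgebras. We keep Brown's choice of $x$, and the resulting isomorphism is Cuntz's. Our contribution is Lemma 3.1, which obtains the required property of $x$ directly from $\|p-q\|<1$. It makes it unnecessary to invert $pq$, to study kernels and ranges in a representation, or to use states and strict positivity. We also construct the isomorphism inside $C$, so that neither a polar decomposition nor any result of [1], [2], [4] or [5] enters the proof of the theorem.

Notation and two routine facts are in §2. The proof of Brown's theorem consists of 3.1 and 3.2. The stronger forms are 3.3 and 4.1, and §5 compares the argument with earlier ones.

## §2. Preliminaries

For $S\subset C$, let $[S]$ be the norm closed linear span of $S$. Elements of $C^*$ are regarded as weak\* continuous functionals on the $W^*$-algebra $C^{**}$, whose multiplication is separately weak\* continuous. Approximate identities consist of positive contractions.

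The *open projection* of a hereditary $C^*$-subalgebra $A$ is the weak\* limit $p\in C^{**}$ of any approximate identity of $A$. Thus $pa=ap=a$ for $a\in A$. In 3.3 we also use the standard fact that $p$ determines $A$, namely $A=C\cap pC^{**}p$ ([10, §3.11]).

For $e\in C_+$, the hereditary $C^*$-subalgebra generated by $e$ is $[eCe]$ ([8, §3.2]). Every $\sigma$-unital hereditary $C^*$-subalgebra $A$ has this form. Indeed, let $(u_n)$ be a countable approximate identity of $A$ and put $e=\sum 2^{-n}u_n\in A$. Since $u_n\le 2^ne$, the algebra $[eCe]$ contains each $u_n$, hence each $u_nau_n$ with $a\in A$, hence all of $A$.

**2.1.** *For $z\in C$ we have $[zC]=[zz^*C]$.*

To see this, put $w_n=zz^*(zz^*+\frac1n)^{-1}$. Then $w_nz\in zz^*C$, and
$$\|z-w_nz\|^2=\|(1-w_n)zz^*(1-w_n)\|\le \tfrac1n .$$
So $z\in[zz^*C]$, which gives the non-trivial inclusion.

**2.2.** *If $[yC]=[zC]$, then $[yCy^*]=[zCz^*]$.*

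In fact $[Cy^*]=[Cz^*]$ by taking adjoints, and so $[yCy^*]=[zCy^*]=[zCz^*]$.

## §3. Close open projections: the isomorphism

**3.1. Lemma.** *Let $e,f\in C_+$, and let $p$ and $q$ be the open projections of $A=[eCe]$ and $B=[fCf]$. If $\|p-q\|<1$, then $[efC]=[eC]$.*

*Proof.* Let $\varphi\in C^*$ vanish on $efC$, and put $\psi(c)=\varphi(ec)$ for $c\in C^{**}$. By the Hahn–Banach theorem it is enough to show that $\psi=0$.

The functional $\psi$ vanishes on $[fC]$, so $\psi(bc)=0$ for $b\in B$, $c\in C$. Letting $b$ run through an approximate identity gives $\psi(qc)=0$ for $c\in C$, and hence for $c\in C^{**}$ by weak\* continuity. Also $\psi(pc)=\psi(c)$, because $ep=e$. Therefore
$$\psi(c)=\psi\big((p-q)c\big),\qquad c\in C^{**}.$$
Thus $\|\psi\|\le\|p-q\|\,\|\psi\|$, and $\psi=0$. ∎

**3.2. Theorem** (Brown [1, Corollary 3.2]). *Two $\sigma$-unital hereditary $C^*$-subalgebras $A$ and $B$ of $C$ whose open projections satisfy $\|p-q\|<1$ are $*$-isomorphic.*

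*Proof.* Write $A=[eCe]$ and $B=[fCf]$ with $e,f\ge0$. Put $x=ef$ and $h=(x^*x)^{1/2}$. By 3.1, applied in both orders, $[xC]=[eC]$ and $[x^*C]=[fC]$. By 2.1, $[hC]=[x^*xC]=[x^*C]$. Hence 2.2 gives
$$A=[xCx^*],\qquad B=[hCh].$$

Since $x^*x=h^2$, the $C^*$-identity gives $\|xd\|=\|hd\|$ and $\|dx^*\|=\|dh\|$ for $d\in C$. So $\|xcx^*\|=\|hcx^*\|=\|hch\|$, and
$$\theta(hch)=xcx^*,\qquad c\in C,$$
is a well-defined linear isometry of $hCh$ onto $xCx^*$. It clearly preserves adjoints. It preserves products because
$$\theta(hch\cdot hdh)=x\,ch^2d\,x^*=xcx^*\cdot xdx^*.$$
Its continuous extension is a $*$-isomorphism of $B$ onto $A$. ∎

This completes the proof of the main theorem. Brown also showed that one of the two countability assumptions is redundant. His proof uses Dini's theorem on the quasi-state space, and here again an annihilating functional can be used instead.

**3.3. Theorem** (cf. [1, Theorem 3.7]). *Let $A$ and $B$ be hereditary $C^*$-subalgebras of $C$ whose open projections satisfy $\|p-q\|<1$. If $B$ is $\sigma$-unital, then so is $A$, and hence $A\cong B$.*

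*Proof.* Fix $\delta$ with $\|p-q\|<\delta<1$, and let $(f_n)$ be a countable approximate identity of $B$. If $\varphi\in C^*$ vanishes on $AC$, then it vanishes on $pC$, so
$$|\varphi(f_n)|=|\varphi((q-p)f_n)|\le\|p-q\|\,\|\varphi\|.$$
By the Hahn–Banach theorem there is a finite sum $y_n=\sum_j a_{nj}c_{nj}$, with $a_{nj}\in A$ and $c_{nj}\in C$, such that $\|f_n-y_n\|<\delta$.

Let $D$ be the separable $C^*$-algebra generated by all the $a_{nj}$. The hereditary subalgebra $A_0=[DCD]\subset A$ is $\sigma$-unital, since an approximate identity of $D$ is also one of $A_0$. Its open projection $p_0\le p$ satisfies $p_0y_n=y_n$. Thus $\|(1-p_0)f_n\|<\delta$, and in the weak\* limit
$$\|(1-p_0)q\|\le\delta .$$

Since $\|p-pqp\|<1$, the element $pqp$ has an inverse $k$ in $pC^{**}p$. Put $z=qk(p-p_0)$. Then $pz=p-p_0$, so $p_0z=0$ and $z=(1-p_0)qz$. It follows that $\|z\|\le\delta\|z\|$. Hence $z=0$, $p=p_0$, and $A=A_0$. ∎

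## §4. Quasi-multipliers of imprimitivity bimodules

In [1], Theorem 3.2 is deduced from a statement about bimodules. We did not need that statement, but the same method proves it.

We use the conventions of [1, §2]. An $A$–$B$ imprimitivity bimodule $X$ is viewed inside its linking algebra $L$ ([2]). Thus there are projections $p$ and $q=1-p$ in $M(L)$ with
$$A=pLp,\qquad B=qLq,\qquad X=pLq,$$
and the inner products are $yz^*$ and $y^*z$. The projections $p$ and $q$ are the open projections of $A$ and $B$.

A *quasi-multiplier* of $X$ is an element $T\in pL^{**}q$ with $LTL\subset L$. It is *one-one with dense range* if the range projections of $T^*$ and $T$ are $q$ and $p$. In that case $TT^*(TT^*+\frac1n)^{-1}\to p$ weak\*.

**4.1. Theorem** (Brown [1, Theorem 3.1]). *Suppose that $A$ and $B$ are $\sigma$-unital and that $X$ has a quasi-multiplier $T$ which is one-one with dense range. Then $X$ is induced by a $*$-isomorphism $\theta\colon B\to A$. That is, there is a linear isometry $\Phi$ of $B$ onto $X$ such that, for $b,b'\in B$,*
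$$\Phi(bb')=\theta(b)\Phi(b')=\Phi(b)b',\qquad \Phi(b)^*\Phi(b')=b^*b',\qquad \Phi(b)\Phi(b')^*=\theta(bb'^*).$$

*Proof.* Write $A=[eLe]$ and $B=[fLf]$ with $e,f\geq 0$. Put $x=eTf\in X$ and $h=(x^*x)^{1/2}$.

Let $\varphi\in L^*$ vanish on $xL$, and put $\psi(c)=\varphi(ec)$. The functional $c\mapsto\psi(Tc)$ vanishes on $fL$. As in 3.1, it follows that $\psi(Tc)=\psi(Tqc)=0$ for all $c\in L^{**}$. Replacing $c$ by $T^*(TT^*+\frac1n)^{-1}c$ and letting $n\to\infty$, we get $\psi(c)=\psi(pc)=0$. Hence $[xL]=[eL]$, and by symmetry $[x^*L]=[fL]$.

As in 3.2, we now have $[hL]=[fL]$, and $\theta(hch)=xcx^*$ defines a $*$-isomorphism of $B$ onto $A$. Since $\|xch\|=\|hch\|$, the formula $\Phi(hch)=xch$ defines an isometry of $B$ onto $[xLh]=[eLf]$. This space is $X$, because it lies in $X$ and contains $[AXB]=X$. For $b,b'\in hLh$ each of the stated identities follows at once from $x^*x=h^2$, and the general case follows by continuity. ∎

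## §5. Remarks

**5.1. The hypotheses.** In 3.1 one also has $\psi(c)=\psi((1-q)pc)$, so the lemma needs only $\|(1-q)p\|<1$. Under this one-sided assumption the proof of 3.2 shows that $A$ is isomorphic to the hereditary subalgebra $[hCh]$ of $B$. If neither algebra is $\sigma$-unital, the conclusion of 3.2 can fail ([1, 6.1 and 6.2], the first example being due to Choi and Christensen).

**5.2. Comparison with earlier arguments.** The proof of 3.2 in [1] has the following steps.

(a) By the easier direction of Shen's theorem, $pq$ is a quasi-multiplier $T$ of the imprimitivity bimodule $[ACB]$.

(b) By the geometry of two subspaces, $T$ is invertible.

(c) Hence $x=eTf$ is one-one with dense range in the universal representation of the linking algebra.

(d) Hence $|x|$ and $|x^*|$ are strictly positive, and so generate dense one-sided ideals of $B$ and $A$.

(e) Hence the polar part of $x$ is a unitary multiplier of the bimodule.

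(f) By [2, Lemma 3.3], the bimodule comes from an isomorphism.

Cuntz's result says that the hereditary subalgebras generated by $xx^*$ and $x^*x$ are isomorphic. Quoting it, as Brown suggests one could, dispenses with (a) and takes the place of (e) and (f). One must still identify those subalgebras with $A$ and $B$, and that is the work done by (b), (c) and (d). Lemma 3.1 replaces these three steps by one norm inequality. The second paragraph of the proof of 3.2 replaces the appeal to Cuntz.

**5.3. Historical remarks.** The element $ef$ is Brown's $eTf$ with $T=pq$. Passing to a countably generated hereditary subalgebra, as in 3.3, is also his idea.

If $x=uh$ is the polar decomposition in $C^{**}$, then $\theta(b)=ubu^*$, so $\theta$ is the isomorphism of [5]. See [9, §§3–4] for its relation to the Peligrad–Zsidó equivalence of open projections. Defining such a map first on a dense range is a familiar device (cf. [7, Proposition 3.8]), and the study of one-sided ideals through their annihilators goes back at least to Effros [6]. Related isomorphism theorems for Hilbert modules are proved by Brown and Lin [3, §3], using strict positivity and polar decomposition. We have not seen the argument of 3.1 applied to Takesaki's question before.

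## References

[1] L. G. Brown, *Close hereditary $C^*$-subalgebras and the structure of quasi-multipliers*, Proc. Roy. Soc. Edinburgh Sect. A **147** (2017), 263–292. Numbering as in arXiv:1501.07613.

[2] L. G. Brown, P. Green and M. A. Rieffel, *Stable isomorphism and strong Morita equivalence of $C^*$-algebras*, Pacific J. Math. **71** (1977), 349–363.

[3] L. G. Brown and H. Lin, *Projective Hilbert modules and sequential approximations*, arXiv:2301.04247.

[4] L. G. Brown, J. A. Mingo and N.-T. Shen, *Quasi-multipliers and embeddings of Hilbert $C^*$-bimodules*, Canad. J. Math. **46** (1994), 1150–1174.

[5] J. Cuntz, *The structure of multiplication and addition in simple $C^*$-algebras*, Math. Scand. **40** (1977), 215–233.

[6] E. G. Effros, *Order ideals in a $C^*$-algebra and its dual*, Duke Math. J. **30** (1963), 391–411.

[7] E. C. Lance, *Hilbert $C^*$-Modules*, Cambridge University Press, 1995.

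[8] G. J. Murphy, *$C^*$-Algebras and Operator Theory*, Academic Press, 1990.

[9] E. Ortega, M. Rørdam and H. Thiel, *The Cuntz semigroup and comparison of open projections*, J. Funct. Anal. **260** (2011), 3474–3493.

[10] G. K. Pedersen, *$C^*$-Algebras and their Automorphism Groups*, Academic Press, 1979.
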